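# Minimal equations for the sunrise and banana graphs with arbitrary masses and arbitrary curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the banana graph with any number of loops and arbitrary positive masses on a two-dimensional space of constant curvature. On the sphere it satisfies an inhomogeneous difference equation in the external angular momentum. We determine the minimal order, prove that the operator is irreducible, and find exactly which functions of the masses enter the inhomogeneous term. The same holds on the hyperbolic plane for non-resonant masses, and in flat space, where the equation is a differential equation. At two loops we obtain an explicit second-order equation for all masses and all curvatures. At zero curvature it is the equation of Müller-Stach, Weinzierl and Zayadeh.

## 1 Introduction

Loop corrections with massive particles are needed in collider physics as well as in de Sitter and anti-de Sitter space. The simplest multi-loop self-energy is the banana graph, in which two vertices are joined by $n$ lines. The case $n=3$ is the two-loop sunrise graph.

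In two flat dimensions the following is known. The sunrise integral satisfies a second-order differential equation. This was shown for equal masses in [1] and for arbitrary masses by Müller-Stach, Weinzierl and Zayadeh [2], whose equation was solved in [3]. For equal masses there is an equation of order $n-1$ for every $n$ [4, 5], and it is irreducible [6]. For generic masses Lairez and Vanhove [7] conjectured the order $2^n-\binom{n+1}{\lfloor (n+1)/2\rfloor}$ and checked it up to six loops. The all-loop inhomogeneous term is described in [8] as a polynomial in $p^2$ and $\ln p^2$ whose coefficients contain logarithms of the masses. For generic dimension and propagator powers, the rank and the irreducibility of the system in all kinematic variables were established in [9].

In curved space there are closed formulae for the one-loop spectral density [10] and for the two-loop vacuum graph [11]. Difference equations for Witten diagrams appear in [12]. Bassett, Cacciatori and Moschella [13] developed finite recurrences in the spectral labels as a substitute for integration by parts, and applied them at one and two loops. Recurrences for vacuum graphs on spheres are given in [14]. Finite recurrences are therefore known to exist. To our knowledge their minimal order for the multi-loop self-energy has not been determined.

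In this paper we extend the result of [2] to all loop orders and to all constant curvatures. The new results are these:

- In curved space we find the exact minimal order for every $n$ and prove irreducibility. On the sphere no genericity assumption on the masses is needed.
- For every curvature we determine which transcendental functions of the masses occur in the inhomogeneous term. In flat space with distinct masses this term has degree exactly $\lfloor (n-1)/2\rfloor$ in the logarithms of the mass ratios, and it contains no $\ln p^2$. The linear dependence found in [2] thus persists at three loops and fails from four loops on.
- We give the two-loop equation in closed form for arbitrary masses and curvature.

At zero curvature our formula for the order returns the value predicted in [7].

Where does the order come from? We work in position space, as in [4, 15], and let the Laplacian act on products of propagators. It creates a pole at coincident points precisely when at least two logarithms are present there. The order is the number of independent poles which arise in this way. Converting differential equations into recurrences for Legendre coefficients is classical [16]. Deducing the irreducibility of an integral transform from that of its integrand is an idea which we take from Katz [17].

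Section 2 defines the integrals. Section 3 contains the derivation: the formalism in 3.1, the homogeneous part in 3.2, the inhomogeneous part in 3.3 and the two-loop coefficients in 3.4. The results are collected in 3.5, and section 4 concludes. The all-loop proofs are written for the sphere, and an appendix adapts them to the other two geometries.

## 2 Definition of the banana integral

Let $\kappa$ be the curvature of the sphere, the plane or the hyperbolic plane. As radial coordinate we use $z$, where $4\pi z$ is the area of a geodesic disc. It runs from $0$ to $z_{\max}$, with $z_{\max}=1/\kappa$ on the sphere and $z_{\max}=\infty$ otherwise. We set

$$\sigma=z(1-\kappa z),\qquad x=1-2\kappa z,\qquad \theta=\sigma\partial_z,\qquad \vartheta=-\theta-x,\qquad L=\partial_z\theta. \tag{1}$$

Then $L$ is the radial Laplacian, $\vartheta$ is the transpose of $\theta$, and $x^2=1-4\kappa\sigma$.

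The external line is the regular solution of $Lu_0=tu_0$ with $u_0(0)=1$. For $\kappa=0$ it is $J_0(2\sqrt{-tz})$, with $t=p^2$. For $\kappa\ne0$ it is the Legendre function

$$u_0=P_\ell(x),\qquad t=t_\ell=-\kappa\,\ell(\ell+1). \tag{2}$$

On the sphere $\ell=0,1,2,\dots$

The propagator $G_i$ of mass $m_i>0$ solves $LG_i=m_i^2G_i$ and is regular or decaying at $z_{\max}$. We normalise it by

$$G_i=-\ln z-c_i+O(z\ln z),\qquad \theta G_i=-1+O(z\ln z). \tag{3}$$

With $m_i^2=\kappa\alpha_i(1-\alpha_i)$ and the digamma function $\psi$ one has:

| | $G_i$ | $c_i-2\gamma_E$ |
|---|---|---|
| $\kappa>0$ | $\Gamma(\alpha_i)\Gamma(1-\alpha_i)P_{-\alpha_i}(-x)$ | $\psi(\alpha_i)+\psi(1-\alpha_i)+\ln\kappa$ |
| $\kappa=0$ | $2K_0(2m_i\sqrt z)$ | $\ln m_i^2$ |
| $\kappa<0$ | $2Q_{\alpha_i-1}(x)$, with $\alpha_i>1$ | $2\psi(\alpha_i)+\ln(-\kappa)$ |

The banana integral with $n\ge2$ lines is

$$S=\widehat{G_1\cdots G_n},\qquad\text{where}\qquad \hat g=\int_0^{z_{\max}}u_0\,g\,dz. \tag{4}$$

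For $\kappa=0$ and $n=3$, the integral $S(2,t)$ of [2] equals $\mu^2S$.

We need operators in the external variable such that $\mathsf Xu_0=xu_0$, $\Theta u_0=\theta u_0$ and $\mathsf Zu_0=\sigma u_0$. For $\kappa\neq0$ the Legendre recurrences give

$$\mathsf Xy=\frac{(\ell+1)y(\ell+1)+\ell\, y(\ell-1)}{2\ell+1},\qquad \Theta y=\frac{\ell(\ell+1)\,[y(\ell+1)-y(\ell-1)]}{2(2\ell+1)},\qquad \mathsf Z=\frac{1-\mathsf X^2}{4\kappa}. \tag{5}$$

For $\kappa=0$ they are $\mathsf X=1$, $\Theta=t\partial_t$ and $\mathsf Z=\partial_tt\partial_t$. In all cases

$$\widehat{xg}=\mathsf X\hat g,\qquad \widehat{\vartheta g}=\Theta\hat g,\qquad \widehat{\sigma g}=\mathsf Z\hat g,\qquad \Theta^2=t\,\mathsf Z. \tag{6}$$

Let $m_1,\dots,m_s$ be the distinct masses, with multiplicities $n_1,\dots,n_s$. We define integers $d_k$ and $r$ by

$$\sum_kd_kq^k=\prod_{i=1}^s(1+q+\dots+q^{n_i}),\qquad r=\prod_{i=1}^s(n_i+1)-d_{\lfloor n/2\rfloor}-d_{\lfloor (n-1)/2\rfloor}. \tag{7}$$

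Finally, let $\mathcal I$ be the space of polynomials in $c_1,\dots,c_s$ which

- depend only on the differences $c_i-c_j$,
- have degree at most $n_i$ in $c_i$,
- have total degree less than $n/2$.

## 3 Derivation of the minimal equation

In subsections 3.1–3.3 we assume $\kappa>0$.

### 3.1 Formalism

Let $W$ be the space of polynomials in $u_1,v_1,\dots,u_s,v_s$ which are homogeneous of degree $n_i$ in each pair $(u_i,v_i)$. The variables stand for $G_i$ and $\theta G_i$, and the integrand of $S$ is $f=\prod u_i^{n_i}$. On $W$ we have the operators

$$E=\sum_i v_i\frac{\partial}{\partial u_i},\qquad F=\sum_i m_i^2u_i\frac{\partial}{\partial v_i}.$$

The operator $E$ is the raising operator of the diagonal action of $\mathfrak{sl}_2$. The part of $W$ of degree $k$ in the $v_i$ has weight $2k-n$ and dimension $d_k$. Hence $W$ has $d_{\lfloor n/2\rfloor}$ irreducible summands, of which $d_{\lfloor(n-1)/2\rfloor}$ are non-trivial. The space $E(\ker E^2)$ is spanned by the highest weight vectors of positive weight.

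The substitution $u_i=c_i$, $v_i=1$ identifies $W$ with a space of polynomials in the $c_i$, and turns $E$ into $\sum\partial/\partial c_i$. We conclude that

$$\operatorname{rank}E^2=r,\qquad E(\ker E^2)=\mathcal I,\qquad \dim\mathcal I=d_{\lfloor(n-1)/2\rfloor}. \tag{8}$$

Put $\mathcal M_0=\mathbb C[z]\otimes W$ and $\mathcal M=\mathcal M_0[\sigma^{-1}]$. By the equations of motion, the total $z$-derivative acts on $\mathcal M$ as $\partial/\partial z+E/\sigma+F$. This defines $\theta$, $\vartheta$ and $L$ on $\mathcal M$. The pole order of $g\in\mathcal M$ is the least $k\ge0$ with $\sigma^kg\in\mathcal M_0$. For $g\in\mathcal M_0$ we write $\bar g$ for its image in

$$\bar{\mathcal M}=\mathcal M_0/\sigma\mathcal M_0=W\oplus xW.$$

**Lemma 1.**

(i) $L$ increases every positive pole order by exactly one.

(ii) For $k\ge1$ we have $\sigma^{k-1}\mathcal M_0=L(\sigma^k\mathcal M_0)+\sigma^k\mathcal M_0$.

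(iii) For $g\in\mathcal M_0$, the pole order of $Lg$ is zero if $E^2\bar g=0$, and one otherwise.

*Proof.* For $g\in\mathcal M_0$ and $k\in\mathbb Z$ we have $\theta(\sigma^kg)\equiv\sigma^k(E+kx)g$ modulo $\sigma^{k+1}\mathcal M_0$. Since $L=\sigma^{-1}\theta^2$,

$$L(\sigma^kg)\equiv\sigma^{k-1}(E+kx)^2g \pmod{\sigma^k\mathcal M_0}.$$

On $\bar{\mathcal M}$ the operator $E$ is nilpotent and commutes with $x$, and $x^2=1$. So $E+kx$ is invertible for $k\ne0$. The three claims are the cases $k<0$, $k>0$ and $k=0$. ∎

**Lemma 2.** A non-zero subspace $\mathcal N\subset\mathcal M$ which is stable under $z$ and $\vartheta$ contains $\sigma^k\mathcal M_0$ for some $k\ge0$. If it is also stable under $L$, it contains $\mathcal M_0$.

*Proof.* The solution space of the connection $\mathcal M$ is $\bigotimes_i\operatorname{Sym}^{n_i}V_i$, where $V_i$ is the solution space of $Lu=m_i^2u$. We first show that its monodromy is irreducible.

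The equation $Lu=m_i^2u$ has exponents $(0,0)$ at both zeros of $\sigma$, and $(\alpha_i,1-\alpha_i)$ at infinity. The two finite monodromies are therefore unipotent, and their product has trace $2+\tau_i$, where

$$\tau_i=-4\sin^2\pi\alpha_i.$$

As the mass grows from zero, $\alpha$ runs through $(0,\frac12]$ and then through $\frac12+i\mathbb R_{>0}$. Along this path $\sin^2\pi\alpha$ increases strictly. Thus the $\tau_i$ are non-zero and distinct.

Since $\tau_i\ne0$, the two monodromies have no common eigenvector in $V_i$. In a suitable basis they are $1+e_i^+$ and $1+\tau_ie_i^-$, with standard generators $e_i^\pm$ of $\mathfrak{sl}(V_i)$.

An invariant subspace of the tensor product is stable under the logarithms $\sum e_i^+$ and $\sum\tau_ie_i^-$, and under their commutator. The adjoint action of this commutator on $e_i^\pm$ has eigenvalue $\pm2\tau_i$. As the $\tau_i$ are distinct, the subspace is stable under each $e_i^\pm$ separately. It is therefore zero or the whole space.

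Now $\mathcal N[\sigma^{-1}]$ is a non-zero subconnection of $\mathcal M$. The quotient is a finitely generated module with a connection, hence locally free. By irreducibility it vanishes. Since $W$ is finite-dimensional, the first claim follows. The second follows by descending in $k$ with Lemma 1(ii). ∎

Let $K=\mathbb C(\ell)$. A superscript $K$ denotes extension of scalars from $\mathbb C$ to $K$. The operator $L-t$ is injective on $\mathcal M^K$, as one sees by clearing denominators and taking the highest power of $\ell$. We set

$$\mathcal H=\mathcal M^K/(L-t)\mathcal M^K=K\otimes_{\mathbb C[L]}\mathcal M,$$

and write $[g]$ for the class of $g$. For $g\in\mathcal M$ we have $[g]=0$ if and only if $q(L)g=0$ for some non-zero polynomial $q$. The central object is the image $H\subset\mathcal H$ of $\mathcal M_0^K$. It takes over the role played in [2] by the cohomology of the elliptic curve.

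Let $\rho$ be the substitution $\ell\mapsto-1-\ell$, which fixes $t$. On $\mathcal M^K$ we define

$$Tg=\Big(x+\frac{2\vartheta}{\ell+1}\Big)g(\ell+1),\qquad T'g=\rho T\rho\, g=\Big(x-\frac{2\vartheta}{\ell}\Big)g(\ell-1). \tag{9}$$

By (5) and (6) we have $\widehat{Tg}(\ell)=\hat g(\ell+1)$ for $g\in\mathcal M_0^K$. We use the letter $T$ for the shift of sequences as well, and we identify sequences which agree for large $\ell$.

**Lemma 3.** On $\mathcal M^K$ we have

$$T(L-t)h=(L-t)\Big(x-\frac{2\theta}{\ell+1}\Big)h(\ell+1),\qquad T'Tg=g-\frac4{\ell^2}(L-t)\sigma g. \tag{10}$$

If $(L-t)h\in\mathcal M_0^K$, then $h\in\mathcal M_0^K$. In that case the coefficient $h_0\in W^K$ of $z^0$ in $h$ satisfies $E^2h_0=0$, and

$$\widehat{(L-t)h}=(-1)^{n+1}(Eh_0)(c_1,\dots,c_s). \tag{11}$$

*Proof.* The definitions (1) give

$$xL=Lx-4\kappa\vartheta-2\kappa x,\qquad \vartheta L=L(\vartheta+x),\qquad [x,\vartheta]=-2\kappa\sigma,\qquad \vartheta^2=L\sigma. \tag{12}$$

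The first formula in (10) follows from the first two relations, together with $t_{\ell+1}+2\kappa(\ell+1)=t$ and $t_{\ell+1}+2\kappa=t(\ell+3)/(\ell+1)$. The second follows from the last two relations and $x^2=1-4\kappa\sigma$.

The statements on $h$ follow from Lemma 1(i) and (iii). By Green's formula, the integral in (11) is the boundary value of $u_0\theta h-h\theta u_0$. At $z_{\max}$ all functions are analytic and $\sigma=0$, so there is no contribution.

At $z=0$ only $Eh_0$ survives. By (3) it is to be evaluated at $u_i=-\ln z-c_i$ and $v_i=-1$. It is homogeneous of degree $n$ and is killed by $E$, so $\ln z$ drops out and we obtain (11). ∎

By (10) and its conjugate under $\rho$, the maps $T$ and $T'$ induce mutually inverse bijections of $\mathcal H$ and of $H$. By (11), integration induces a $K$-linear map

$$\Phi:H\longrightarrow\{\text{sequences}\}/K$$

which commutes with $T$.

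### 3.2 Calculation of the homogeneous part

The space $\bar H=\bar{\mathcal M}/\ker E^2$ has dimension $2r$. We choose $g_1,\dots,g_{2r}\in\mathcal M_0$ representing a basis of it.

**Proposition 4.** The classes $[g_a]$ form a basis of $H$. For $g\in\mathcal M_0$ the coordinates of $[g]$ are rational functions of $t$. As $t\to\infty$, they tend to the coordinates of the image of $g$ in $\bar H$.

*Proof.* Let $q_a$ be polynomials, not all zero, with maximal degree $N$. By Lemma 1,

$$L\sum_aq_a(L)g_a\quad\text{has pole order exactly } N+1. \tag{13}$$

Hence the $[g_a]$ are linearly independent.

Give $z$ and the $v_i$ degree one, the $u_i$ degree zero, and $\sigma^{-1}$ degree $-2$. The total derivative lowers the degree, so $L$ does not raise it. Let $\mathcal V\subset\mathcal M_0$ be the finite-dimensional space of elements whose degree is at most some bound. We take the bound so large that $\mathcal V$ contains $g$ and all the $g_a$.

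By Lemma 1(iii) we have $L\mathcal V\subset\mathcal V+\sum_a\mathbb C\,Lg_a$. The image of $\mathcal V$ in $\mathcal M/\sum_a\mathbb C[L]g_a$ is thus finite-dimensional and stable under $L$. It follows that

$$q(L)g=\sum_aq_a(L)g_a$$

with polynomials $q_a$ and $q\ne0$. So the $[g_a]$ span $H$, and the coordinates of $[g]$ are $q_a(t)/q(t)$.

For the last claim we may subtract a constant combination of the $g_a$ and assume $E^2\bar g=0$. Then $Lq(L)g$ has pole order at most $\deg q$. By (13) all $q_a$ have degree less than $\deg q$. ∎

**Proposition 5.** The only $K$-subspaces of $H$ which are stable under $T$ are $0$ and $H$.

*Proof.* Let $H_1\neq0$ be such a subspace. It is finite-dimensional, so it is stable under $T^{-1}$ as well. Put $\lambda=\ell+\frac12$. Then $\rho\lambda=-\lambda$ and $K=\mathbb C(t)\oplus\lambda\mathbb C(t)$.

Suppose first that $\rho H_1=H_1$. Every element of $H_1$ has a non-zero scalar multiple of the form $[g]+\lambda[g']$ with $g,g'\in\mathcal M$. Applying $\rho$ shows that $[g]$ and $[g']$ lie in $H_1$. Hence

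$$\mathcal N=\{g\in\mathcal M:[g]\in H_1\}$$

is non-zero. It is stable under $L$. By (9), the classes $[xg]$ and $[\vartheta g]$ are $K$-linear combinations of $T[g]$ and $T^{-1}[g]$. So $\mathcal N$ is stable under $z$ and $\vartheta$, and Lemma 2 gives $H_1=H$.

In general, $H_1+\rho H_1$ and $H_1\cap\rho H_1$ are stable under both $T$ and $\rho$. If $H_1\ne H$, the first case therefore gives $H=H_1\oplus\rho H_1$. Let $J$ act as $+1$ on the first summand and as $-1$ on the second. It commutes with $T$ and anticommutes with $\rho$. Its matrix in the basis $[g_a]$ is thus odd in $\lambda$:

$$J(\lambda)=J_0\lambda^k+O(\lambda^{k-2}),\qquad J_0\ne0,\quad k\text{ odd}.$$

On $\bar H$ we have $x^2=1$ and $\vartheta=-E-x$. By (9) and Proposition 4, the matrix of $T^2$ is

$$A(\lambda)=1-\frac4\lambda(1+xE)+O(\lambda^{-2}).$$

Comparing the coefficients of $\lambda^{k-1}$ in $J(\lambda)A(\lambda)=A(\lambda)J(\lambda+2)$ gives

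$$kJ_0=2[xE,J_0].$$

The commutator with the nilpotent operator $xE$ has only the eigenvalue zero. This contradicts the fact that $k$ is odd. ∎

**Lemma 6.** The sequence $S$ is not a rational function of $\ell$.

*Proof.* We may scale to $\kappa=1$. Products of propagators are square integrable, so $\sum(2\ell+1)S(\ell)^2$ is finite. A rational $S$ would therefore be $O(\ell^{-2})$.

We have $\hat G_i=1/(\ell(\ell+1)+m_i^2)$. By Adams' linearisation formula, $P_\ell P_k$ is a convex combination of the $P_j$ with $j\le\ell+k$. For a square integrable $g$ with $\hat g\ge0$, Parseval's formula then gives

$$\widehat{G_ig}(\ell)\ \ge\ \sum_k\frac{(2k+1)\,\hat g(k)}{(\ell+k+1)^2+m_i^2}.$$

By induction, every product of propagators has non-negative coefficients. Take $g=G_2\cdots G_n$. This function is unbounded, so $\sum(2k+1)\hat g(k)=\infty$. Fatou's lemma now shows that $\ell^2S(\ell)\to\infty$. ∎

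Thus $\Phi[f]\ne0$. By Proposition 5 the map $\Phi$ is injective, and the classes $T^j[f]$ with $0\le j<2r$ form a basis of $H$.

The involution $x\mapsto-x$, $v_i\mapsto-v_i$ fixes $f$, commutes with $L$ and anticommutes with $T$. Hence only even powers occur when $T^{2r}[f]$ is expanded in this basis. We obtain

$$\mathcal Lf=(L-t)h,\qquad \mathcal L=T^{2r}+\sum_{j=0}^{r-1}R_j(\ell)\,T^{2j}. \tag{14}$$

The $R_j$ and $h$ are unique. They solve linear equations over $\mathbb Q(\kappa,m_1^2,\dots,m_s^2)(\ell)$, so they are defined over this field.

The module $H$ is the quotient of the operator ring $K[T]$ by the left ideal generated by $\mathcal L$. So $\mathcal L$ is irreducible by Proposition 5. Since $\Phi$ is injective, every operator which maps $S$ to a rational function is a left multiple of $\mathcal L$.

### 3.3 Calculation of the inhomogeneous part

From (11) and (14) we find

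$$\mathcal LS=(-1)^{n+1}\beta(c_1,\dots,c_s),\qquad \beta=Eh_0\in\mathcal I^K. \tag{15}$$

It remains to show that all of $\mathcal I$ is needed.

**Proposition 7.** The components of $\beta$ in a basis of $\mathcal I$ are linearly independent over $\mathbb C$.

*Proof.* Let $\phi$ be a linear form on $\mathcal I$, extended $K$-linearly, with $\phi(\beta)=0$. We have to show that $\phi=0$.

Every $g\in\mathcal M_0^K$ is uniquely the sum of a $K$-linear combination of $f,\dots,T^{2r-1}f$ and a term $(L-t)h$. We define a $K$-linear map $\chi:\mathcal M_0^K\to K$ by $\chi(g)=\phi(Eh_0)$. It satisfies

$$\chi((L-t)h)=\phi(Eh_0),\qquad \chi(Tg)(\ell)=\chi(g)(\ell+1),\qquad \chi(T'g)(\ell)=\chi(g)(\ell-1). \tag{16}$$

The second property holds for $g=T^jf$ because $\chi(T^{2r}f)=\phi(\beta)=0$. It holds for $g=(L-t)h$ by (10), since $E(1-\frac2{\ell+1}E)h_0=Eh_0$. The third follows from the second, because $TT'g-g$ lies in $(L-t)\sigma\mathcal M_0^K$, where $\chi$ vanishes.

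The map $\rho\chi\rho$ also satisfies (16). We replace $\chi$ by the average of the two maps. Then $\chi(\mathcal M_0)\subset\mathbb C(t)$. For $g\in\mathcal M_0$, equations (9) and (16) give

$$\chi(xg)=\mathsf X\chi(g),\qquad \chi(\vartheta g)=\Theta\chi(g).$$

The transform (4) maps polynomials in $z$ bijectively to finitely supported sequences. Hence every operator identity among $x,\vartheta,L$ also holds for $\mathsf X,\Theta,t$. We have $\mathsf X1=1$ and $\Theta1=0$. Induction with (12) gives $\mathsf Xt^j=t^j+\dots$ and $\Theta t^j=jt^j+\dots$, where the dots are polynomials of lower degree. Thus $\mathsf X$ and $\Theta$ preserve $\mathbb C[t]$, and $\mathsf Z$ lowers the degree. In particular

$$\mathcal N=\{g\in\mathcal M_0:\chi(g)\in\mathbb C[t]\}$$

is stable under $z$ and $\vartheta$.

To see that $\mathcal N\neq0$, choose a polynomial $q\ne0$, of degree $k$ say, such that $q(t)\chi(f)$ is a polynomial. The identity

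$$\sigma^{j+1}L^{j+1}=(\theta-jx)^2\sigma^jL^j$$

shows that $\sigma^kq(L)$ lies in the algebra generated by $x$ and $\vartheta$. Therefore $g=\sigma^kq(L)f$ lies in $\mathcal M_0$, and $\chi(g)=\mathsf Z^kq(t)\chi(f)$ is a polynomial. Moreover $g\ne0$, because $[f]\ne0$.

By Lemma 2, $\mathcal N$ contains $\sigma^jW$ for some $j$. Since $\mathsf Z$ lowers the degree, $\chi$ vanishes on $\sigma^jW$ for large $j$, and hence on $\sigma^j\mathcal M_0$. By (16) we have $\chi(Lh)=t\chi(h)$ for $h\in\sigma\mathcal M_0$. Descending with Lemma 1(ii), we obtain $\chi=0$.

Finally, take $h\in\ker E^2\subset W$ in the first formula of (16). This gives $\phi(Eh)=0$, and so $\phi=0$ by (8). ∎

### 3.4 Calculation of the two-loop coefficients

Now let $n=3$. The curvature is arbitrary and the masses may coincide. The indices $i,j,k$ denote a permutation of $1,2,3$. We define

$$M=\sum_i m_i^2,\qquad \delta_i=2m_i^2-M,\qquad b_i=t+\delta_i,\qquad \Delta=-\sum_i\delta_im_i^2,$$

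$$Q=b_1b_2+b_2b_3+b_3b_1=3t^2-2Mt+\Delta,\qquad \Pi=b_1b_2b_3,$$

$$\mathcal D=Q^2-2(4t-\kappa)\Pi,\qquad \Lambda=\sum_i c_i\Big(1-\frac{3b_jb_k}{Q}\Big), \tag{17}$$

and the operators $\mathsf N=\mathsf X+4\Theta$ and $\mathsf N^*=3\mathsf X+4\Theta$.

Put $u_i=G_i$. For $a,b\in\{0,1,2,3\}$ put $v_a=\theta u_a$ and $w_{ab}=u_av_b-u_bv_a$. Let $U_a$ be the integral of $u_0u_1u_2u_3$ with $u_a$ replaced by $v_a$. Let $Y_{ab}$ be the integral with two such replacements. Then $U_0=\Theta S$ and $Y_{0i}=\Theta U_i$.

We integrate the $z$-derivatives of the four functions

$$\sigma u_0u_1u_2u_3,\qquad w_{0i}w_{jk},\qquad \sigma u_0v_iu_ju_k,\qquad w_{0i}v_jv_k.$$

At $z=0$ we have $w_{0i}\to-1$ and $w_{jk}\to c_j-c_k$. The other end does not contribute; for $\kappa<0$ see the appendix. The results are

$$U_1+U_2+U_3=-(\mathsf X+\Theta)S, \tag{18}$$

$$(m_i^2-t)(U_k-U_j)+(m_k^2-m_j^2)(U_i-U_0)=c_j-c_k, \tag{19}$$

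$$Y_{ij}+Y_{ik}=-\Psi_i,\qquad\text{where}\quad\Psi_i=(\mathsf X+\Theta)U_i+m_i^2\mathsf ZS, \tag{20}$$

$$(m_i^2-t)Y_{jk}+m_j^2(Y_{ik}-Y_{0k})+m_k^2(Y_{ij}-Y_{0j})=1. \tag{21}$$

We first eliminate the $U_i$. Set

$$y_i=U_0+U_i-U_j-U_k=2U_i+(\mathsf X+2\Theta)S.$$

Equations (18) and (19) become $\sum y_i=\mathsf NS$ and $b_jy_j-b_ky_k=2(c_j-c_k)$. Their solution is

$$Qy_i=b_jb_k\,\mathsf NS+2b_k(c_i-c_j)+2b_j(c_i-c_k).$$

Hence $\sum b_iy_i=3(\Pi/Q)\,\mathsf NS+2\Lambda$. For $V=\sum\delta_iU_i$ this gives

$$2V=\Big(\frac{3\Pi}Q-t\Big)\mathsf NS+M(\mathsf X+2\Theta)S+2\Lambda. \tag{22}$$

Next we eliminate the $Y_{ab}$. Equation (20) gives $2Y_{jk}=\Psi_i-\Psi_j-\Psi_k$. Twice the sum of (21) over $i$ therefore reads

$$\sum_i(3\delta_i+t)\Psi_i-\sum_i(M-\delta_i)\Theta U_i=6.$$

With (18) this becomes

$$\mathsf N^*V-\big[t(\mathsf X+\Theta)-M\Theta\big](\mathsf X+\Theta)S+(tM-3\Delta)\mathsf ZS=6.$$

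Inserting (22) and using $t\mathsf Z=\Theta^2$, we obtain

$$\Big[\tfrac12\mathsf N^*\Big(\frac{3\Pi}Q-t\Big)\mathsf N+\tfrac32M(\mathsf X+2\Theta)^2-t(\mathsf X+\Theta)^2-3\Delta\mathsf Z\Big]S=6-\mathsf N^*\Lambda. \tag{23}$$

To simplify the left-hand side we use three identities which do not involve the masses:

$$\begin{aligned}
4\mathsf Z&=\mathsf N^*\frac1{4t-\kappa}\mathsf N+\frac1{4t+3\kappa},\\
(\mathsf X+2\Theta)^2&=\mathsf N^*\frac t{4t-\kappa}\mathsf N+\frac{t+\kappa}{4t+3\kappa},\\
4t(\mathsf X+\Theta)^2&=\mathsf N^*\frac{t(t+2\kappa)}{4t-\kappa}\mathsf N+\frac{3t(3t+2\kappa)}{4t+3\kappa}.
\end{aligned} \tag{24}$$

For $\kappa=0$ they follow from $\Theta t=t(\Theta+1)$. For $\kappa\ne0$ we have $4t-\kappa=-\kappa(2\ell+1)^2$ and $4t+3\kappa=-\kappa(2\ell-1)(2\ell+3)$, and (5) gives

$$\mathsf Ny=(\ell+1)y(\ell+1)-\ell\,y(\ell-1),\qquad \mathsf N^*y=\frac{(\ell+1)(2\ell+3)y(\ell+1)-\ell(2\ell-1)y(\ell-1)}{2\ell+1}.$$

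On both sides of the three identities, the coefficient of $y(\ell+2)$ is $\frac{(\ell+1)(\ell+2)}{(2\ell+1)(2\ell+3)}$ multiplied by

$$-1/\kappa,\qquad (\ell+1)(\ell+2),\qquad -\kappa\ell(\ell+1)(\ell+2)(\ell+3),$$

respectively. The coefficients of $y(\ell-2)$ follow by $\ell\mapsto-1-\ell$. The comparison of the coefficients of $y(\ell)$ reduces to the following two identities and their sum:

$$\frac{(\ell+1)^2}{2\ell+3}+\frac{\ell^2}{2\ell-1}=\frac{(2\ell+1)(2\ell^2+2\ell-1)}{(2\ell-1)(2\ell+3)},\qquad \frac{(\ell+1)^3}{2\ell+3}-\frac{\ell^3}{2\ell-1}=\frac{(2\ell+1)(\ell^2+\ell-1)}{(2\ell-1)(2\ell+3)}.$$

Substituting (24) into (23) and multiplying by $-4/3$ gives equation (26) below.

The quartic $\mathcal D$ factorises completely. With $\tilde m_i^2=m_i^2-\kappa/4$,

$$\mathcal D=\prod_{\pm,\pm}\Big[t-\frac\kappa4-(\tilde m_1\pm\tilde m_2\pm\tilde m_3)^2\Big]. \tag{25}$$

Indeed, at $t-\kappa/4=(\tilde m_1+\tilde m_2+\tilde m_3)^2$ we have $b_i=2(\tilde m_i+\tilde m_j)(\tilde m_i+\tilde m_k)$, which gives $Q^2=8(t-\kappa/4)\Pi$. Since $\mathcal D$ is monic in $t$ and even in each $\tilde m_i$, equation (25) follows.

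### 3.5 Final result

Subsections 3.1–3.3 and the appendix prove the following theorem.

**Theorem 8.** Let $n\ge2$, let all masses be positive, and let $r$ be given by (7). If $\kappa<0$, assume in addition that $\alpha_i\notin\mathbb Z$, and that $\alpha_i\pm\alpha_j\notin\mathbb Z$ whenever $m_i\ne m_j$.

(a) There is a monic operator $\mathcal L$ with rational coefficients such that $\mathcal LS$ is rational. For $\kappa\neq0$ it has order $r$ in the shift $\ell\mapsto\ell+2$. For $\kappa=0$ it has order $r$ in $d/dt$.

(b) The operator $\mathcal L$ is irreducible over $\mathbb C(\ell)$, respectively $\mathbb C(t)$. Every difference operator, respectively differential operator, with rational coefficients which maps $S$ to a rational function is a left multiple of $\mathcal L$.

(c) Let $I_1,I_2,\dots$ be a basis of $\mathcal I$ defined over $\mathbb Q$. Then

$$\mathcal LS=\sum_\nu q_\nu\,I_\nu(c_1,\dots,c_s),$$

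where the rational functions $q_\nu$ are linearly independent over $\mathbb C$. Both $\mathcal L$ and the $q_\nu$ are defined over $\mathbb Q(\kappa,m_1^2,\dots,m_s^2)$.

For equal masses $r=n-1$ and $\mathcal I=\mathbb C$. For distinct masses $r=2^n-\binom{n+1}{\lfloor(n+1)/2\rfloor}$. In that case $\mathcal I$ contains the product $(c_1-c_2)(c_3-c_4)\cdots$ with $\lfloor(n-1)/2\rfloor$ factors, so the polynomial in (c) has exactly this degree. The first values for distinct masses are:

| loops | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| order $r$ | 1 | 2 | 6 | 12 | 29 | 58 |
| number of terms in (c) | 1 | 3 | 4 | 10 | 15 | 35 |
| degree in the $c_i$ | 0 | 1 | 1 | 2 | 2 | 3 |

Subsection 3.4 gives the explicit two-loop equation.

**Theorem 9.** For all positive masses and every curvature, the sunrise integral satisfies

$$\boxed{\ \Big[\mathsf N^*\,\frac{\mathcal D}{(4t-\kappa)\,Q}\,\mathsf N+\frac{Q+2\kappa(t-M)}{4t+3\kappa}\Big]S=-8+\frac43\,\mathsf N^*\Lambda\ } \tag{26}$$

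with the notation of (17). Under the hypotheses of Theorem 8 its order is minimal.

For $\kappa\ne0$ put $B_j=\mathcal D(t_j)/[(2j+1)Q(t_j)]$. Then (26) is the three-term recurrence

$$\begin{aligned}
&(\ell+1)B_{\ell+1}\big[(\ell+2)S(\ell+2)-(\ell+1)S(\ell)\big]-\ell B_{\ell-1}\big[\ell S(\ell)-(\ell-1)S(\ell-2)\big]\\
&\qquad+\frac{(2\ell+1)\,[Q(t_\ell)+2\kappa(t_\ell-M)]}{(2\ell-1)(2\ell+3)}\,S(\ell)\\
&\quad=8\kappa(2\ell+1)-\frac{4\kappa}3\big[(\ell+1)(2\ell+3)\Lambda(t_{\ell+1})-\ell(2\ell-1)\Lambda(t_{\ell-1})\big].
\end{aligned} \tag{27}$$

If $Q(t_{\ell\pm1})=0$, the equation is to be read with these denominators cleared. On the sphere it holds for all $\ell\ge0$. The term $S(\ell-2)$ drops out for $\ell=0$ and $\ell=1$.

For $\kappa=0$, equation (26) becomes

$$\Big(\frac{t\mathcal D}Q\,S'\Big)'+\frac14\Big[\Big(\frac{\mathcal D}Q\Big)'+\frac{2\Pi}Q\Big]S=-2+\Lambda+\frac43\,t\Lambda', \tag{28}$$

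where a prime denotes $d/dt$. After multiplication by $Q^2$, the coefficients of $S''$, $S'$ and $S$ are

$$t\mathcal DQ,\qquad 9t^6-32Mt^5+\dots,\qquad 3t^5-7Mt^4+\dots$$

By (25) the first of these is the polynomial $p_0$ of [2]. The uniqueness in Theorem 8(b) then shows that (28) is the equation of [2].

## 4 Conclusions

We have shown that the second-order equation for the flat sunrise integral is one member of a family of minimal equations, labelled by the number of loops and by the curvature. Under the hypotheses of Theorem 8 the order depends only on which masses coincide. The inhomogeneous term involves exactly the polynomials in $\mathcal I$. Their arguments are logarithms in flat space and digamma functions in curved space.

Irreducibility also restricts the possible solutions. For $\kappa\ne0$ and $n\ge3$, the homogeneous equation has no non-zero solution for which $y(\ell+2)/y(\ell)$ is rational. Products of Gamma functions of the kind familiar from one loop therefore do not solve it.

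We have not solved the equations, and we have not treated dimensions other than two. For resonant masses on the hyperbolic plane we obtain only the upper bound $r$ for the order.

## Appendix A: Vanishing and negative curvature

### A.1 The plane

Here $\sigma=z$, $x=1$, $\bar{\mathcal M}=W$ and $K=\mathbb C(t)$. We take $t<0$ and replace sequences by germs of functions at $t=-\infty$. The propagators decay exponentially, so Lemma 1 and equation (11) are unchanged. Proposition 4 holds with $r$ in place of $2r$, if in its proof the $v_i$ are given degree $\frac12$.

In Lemma 2 we replace the monodromy group by the differential Galois group. For $Lu=m_i^2u$ this group lies in $SL_2$, because the Wronskian formed with $\theta$ is constant. It contains the non-trivial unipotent monodromy at $z=0$. It acts irreducibly, because the exponential factors $e^{\pm2m_i\sqrt z}$ at infinity are ramified. Hence it is $SL_2$.

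We now use the Goursat–Kolchin–Ribet criterion [17, §1.8]. It implies that a closed subgroup of $SL_2^s$ which maps onto each factor is the full product, provided that the $s$ adjoint representations are pairwise non-isomorphic. Here they are distinguished by their exponential factors $e^{\pm4m_i\sqrt z}$. So $\mathcal M$ is irreducible, and Lemma 2 follows as before.

The shift $T$ is replaced by $\nabla=\partial_t+\vartheta/t$. By (6) and (12),

$$\widehat{\nabla g}=\partial_t\hat g,\qquad \nabla(L-t)h=(L-t)\Big(\partial_t-\frac\theta t\Big)h. \tag{29}$$

For $g\in\mathcal M$ we have $[\vartheta g]=t\nabla[g]$ and $[zg]=t^{-1}[\vartheta^2g]$. Every element of $\mathcal H$ has a non-zero scalar multiple of the form $[g]$. The first case in the proof of Proposition 5 therefore applies to every $\nabla$-stable subspace, and $H$ is irreducible.

For Lemma 6, note that $S(-P^2)$ is square integrable over Euclidean momenta $P\in\mathbb R^2$. A rational $S$ would thus be $O(1/P^2)$. On the other hand,

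$$S(-P^2)=\int\frac{d^2k}\pi\,\frac{\hat g(-k^2)}{(P-k)^2+m_1^2},\qquad g=G_2\cdots G_n.$$

The function $\hat g$ is positive. It is not integrable, because $g$ is unbounded. By Fatou's lemma $P^2S(-P^2)\to\infty$. As in subsection 3.2, this proves parts (a) and (b) of Theorem 8.

In Proposition 7 we define $\chi$ with the basis $\nabla^jf$, $0\le j<r$. Equation (29) gives $\chi(\nabla g)=\partial_t\chi(g)$, and no averaging is needed. For $g\in\mathcal M_0$ we obtain $\chi(\vartheta g)=\Theta\chi(g)$ and

$$\chi(zg)=t^{-1}\chi(Lzg)=t^{-1}\chi(\vartheta^2g)=\mathsf Z\chi(g).$$

The identity $z^jL^j=\prod_{i=1}^j(\vartheta+i)^2$ has the counterpart $\mathsf Z^jt^j=\prod_{i=1}^j(\Theta+i)^2$. The operator $\Theta$ preserves $\mathbb C[t]$, and $\mathsf Z$ lowers the degree. The remainder of the proof is unchanged, and part (c) follows.

### A.2 The hyperbolic plane

Let $\alpha$ be the sum of the $\alpha_i$ over all $n$ lines. For large $x$, every element of $\mathcal M$ evaluates to $x^{-\alpha}$ times a convergent Laurent series in $1/x$. For generic complex $\ell$, the function $P_\ell(x)$ is a combination of $x^\ell$ and $x^{-\ell-1}$ times such series.

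We define the integral (4) near infinity term by term, using

$$\int_{x_0}^\infty x^\eta\,dx=-\frac{x_0^{\eta+1}}{\eta+1}.$$

This gives a meromorphic function of $\ell$, which agrees with (4) where the integral converges. Total derivatives have no boundary term at infinity. Hence (6), (11) and the whole of subsection 3.4 hold as identities of meromorphic functions.

The algebraic arguments do not depend on the sign of $\kappa$, and the operator identities carry over by scaling. Lemma 2 requires the numbers $\sin^2\pi\alpha_i$ to be non-zero and distinct for distinct masses. This is the hypothesis of Theorem 8. Lemma 3 and Proposition 4 do not use Lemma 2. Together with the parity argument of subsection 3.2, they give an equation of order at most $r$ in $T^2$ for all masses.

It remains to prove Lemma 6. Let $q\neq0$ be a polynomial, and regard $f$ as the function $G_1\cdots G_n$. For $k\ge1$, the leading singularity of $L^kf$ at $z=0$ is a non-zero multiple of $z^{-k}\ln^{n-2}z$. So the function $q(L)f$ is not zero. At infinity it behaves as $Cx^{-\eta}$, with $C\ne0$ and $\eta\ge\alpha>1$.

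For real $\ell>0$, the function $P_\ell(x)$ grows as a positive multiple of $x^\ell$. Therefore

$$\int_1^\infty P_\ell(x)\,q(L)f\,dz$$

has a pole at $\ell=\eta-1$. By Green's formula, this integral differs from $q(t)S$ by an entire function of $\ell$. Thus no non-zero polynomial in $t$ removes all poles of $S$, and $S$ is not rational. This completes the proof of Theorem 8.

## References

[1] S. Laporta and E. Remiddi, Nucl. Phys. B704 (2005) 349.

[2] S. Müller-Stach, S. Weinzierl and R. Zayadeh, *A second-order differential equation for the two-loop sunrise graph with arbitrary masses*, arXiv:1112.4360.

[3] L. Adams, C. Bogner and S. Weinzierl, arXiv:1302.7004 and arXiv:1405.5640.

[4] P. Vanhove, *The physics and the mixed Hodge structure of Feynman integrals*, arXiv:1401.6438.

[5] K. Bönisch, F. Fischbach, A. Klemm, C. Nega and R. Safari, *Analytic structure of all loop banana amplitudes*, arXiv:2008.10574.

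[6] H. Maennel and P. Vanhove, arXiv:2610.10828, Proposition 15.2.

[7] P. Lairez and P. Vanhove, *Algorithms for minimal Picard–Fuchs operators of Feynman integrals*, Lett. Math. Phys. 113 (2023) 37, arXiv:2209.10962.

[8] P. Vanhove, *The multiloop sunset to all orders*, arXiv:2603.03183.

[9] G. Brunello, W. Flieger, Y. Goto, S.-J. Matsubara-Heo and N. Takayama, *Banana D-modules*, arXiv:2611.27546.

[10] J. Bros, H. Epstein, M. Gaudin, U. Moschella and V. Pasquier, Commun. Math. Phys. 295 (2010) 261.

[11] S. L. Cacciatori, H. Epstein and U. Moschella, arXiv:2403.13145 and arXiv:2403.13142.

[12] M. Alaverdian, A. Herderschee, R. Roiban and F. Teng, *Difference equations and integral families for Witten diagrams*, arXiv:2406.04186.

[13] B. A. Bassett, S. L. Cacciatori and U. Moschella, arXiv:2610.28183, arXiv:2610.31527 and arXiv:2611.22687.

[14] V. Lochab and F. Denef, *Higher-loop vacuum integrals on $S^D$*, arXiv:2610.30489.

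[15] S. Groote, J. G. Körner and A. A. Pivovarov, Annals Phys. 322 (2007) 2374.

[16] S. Lewanowicz, *Construction of a recurrence relation of the lowest order for coefficients of the Gegenbauer series*, Zastos. Mat. 15 (1976) 345.

[17] N. M. Katz, *Exponential Sums and Differential Equations*, Annals of Mathematics Studies 124, Princeton University Press, 1990.
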